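\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{pro}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Almost square renormings: rotundity, smoothness and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Banach space containing $c_0$ has an equivalent almost square norm which retains the strict convexity, the weak local uniform rotundity and the order of smoothness of the original norm. If the dual also contains $c_0$, we construct one norm for which the space and all its duals of odd order are almost square. This range is optimal: no equivalent norm on $c_0\oplus\ell_1$ has both an almost square dual and an almost square bidual.
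\end{abstract}

\maketitle

\section{Introduction}

Almost square spaces were introduced by Abrahamsen, Langemets and Lima \cite{all} in connection with the diameter two properties. A Banach space $X$ is \textit{almost square (ASQ)} if, whenever $x_1,\ldots,x_m\in S_X$ and $\eps>0$, some $y\in S_X$ satisfies
$$\|x_i\pm y\|\leq 1+\eps\qquad(1\leq i\leq m).$$
By convexity, it is enough to find such a $y$ with $\|y\|\geq1$. These spaces have the strong diameter two property and contain $c_0$. Conversely, Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca proved that every Banach space containing $c_0$ admits an equivalent ASQ norm \cite[Theorem 2.3]{blr}. Variants involving the fourth dual and uncountable cardinals appear in \cite{amr} and \cite{acllr}.

Two later results are the closest to ours. Abrahamsen, H\'ajek, Lima and Troyanski showed that a strictly convex space with a \emph{complemented} copy of $c_0$ has an equivalent norm which is strictly convex and ASQ \cite[Corollary 5.4]{ahlt}. This leaves out $\ell_\infty$, the model case of \cite{blr}, where the ASQ ball constructed in that paper has no extreme points. In another direction, Abrahamsen, H\'ajek and Troyanski proved that $X$ can be renormed so that $X^*$ is ASQ as soon as $X^*$ contains $c_0$, and so that $X^{**}$ is ASQ if $X$ is separable and contains $c_0$ \cite[Theorems 3.8 and 3.9]{aht}. The first of these two norms makes $X$ a non-trivial $\ell_1$-sum, which is never ASQ. We know of no earlier example of an ASQ space with an ASQ dual.

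In this note we strengthen the theorem of \cite{blr} in both directions. In Section 2 we show, under the sole assumption that $X$ contains $c_0$, that the ASQ norm can inherit from the original one strict convexity, weak (midpoint) local uniform rotundity, and G\^ateaux, Fr\'echet or $C^k$ smoothness. In particular, complementation is not needed in \cite[Corollary 5.4]{ahlt}. In Section 3 we prove that, if $X$ and $X^*$ contain $c_0$, then a single equivalent norm makes
$$X,\quad X^*,\quad X^{(3)},\quad X^{(5)},\quad\ldots$$
all ASQ, while preserving strict convexity and G\^ateaux smoothness. The hypothesis is necessary. It implies that every dual of $X$ contains $c_0$, so one might expect to make all of them ASQ. We show that this is false, and that not even one more dual can be added to the list. Section 4 contains an example and the questions which we leave open.

Let us fix the notation. All spaces are real, and ``contains $c_0$'' refers to an isomorphic copy. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, and $X^{(n)}$ for the $n$-th dual, with $X^{(0)}=X$. A norm is \textit{weakly locally uniformly rotund (WLUR)} if $x_j\to x$ weakly whenever $x,x_j\in S_X$ and $\|x+x_j\|\to2$. It is \textit{weakly midpoint locally uniformly rotund (WMLUR)} if $h_j\to0$ weakly whenever $x\in S_X$ and $\|x\pm h_j\|\to1$. Smoothness of a norm is understood away from the origin; see \cite{dgz} for these notions. For $a,b\geq0$ we put $a\oplus_pb:=(a^p+b^p)^{1/p}$.

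We shall use the following known facts.
\begin{enumerate}
\item[(F1)] If $X$ is ASQ, $E\subseteq X$ is finite-dimensional and $\eps>0$, there is $y\in S_X$ with $\|x+ty\|\leq(1+\eps)\max\{\|x\|,|t|\}$ for all $x\in E$ and $t\in\mathbb R$ \cite[Theorem 2.4]{all}. If $X^{**}$ is ASQ, then so is $X$ \cite[Section 4]{all}.
\item[(F2)] If $X^*$ contains $c_0$, then $X$ has a complemented copy of $\ell_1$. If $X$ has a weakly unconditionally Cauchy series whose terms do not tend to zero, then $X$ contains $c_0$ \cite{bp}.
\item[(F3)] If $X$ is G\^ateaux smooth, every bounded sequence in $X^*$ has a weak-star convergent subsequence \cite{hs}.
\end{enumerate}

\section{A renorming theorem preserving rotundity and smoothness}

The idea is to recover the original norm as a pointwise limit of seminorms, each of which ignores a tail of the copy of $c_0$. Such seminorms do not obstruct almost squareness, and together they still detect rotundity. The correction of the coordinate functionals by an ultrafilter limit is taken from \cite{blr}. The use of countably many distances to subspaces is a familiar device in renorming theory \cite{dgz}.

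\begin{lemma}\label{base}
Let $X$ be a Banach space containing $c_0$. There are a sequence $\{e_n\}$ in $X$ equivalent to the usual basis of $c_0$, biorthogonal functionals $f_n\in\frac12B_{X^*}$, a non-principal ultrafilter $\mathcal U$ on $\mathbb N$, a constant $C\geq1$ and seminorms $s_0,s_1,\ldots$ on $X$ with the following properties, where $x\in X$ and $Y_N:=\overline{\spn}\{e_n:n>N\}$.
\begin{enumerate}
\item[(a)] $\lim_{\mathcal U}f_n(x)=0$.
\item[(b)] $\dist(x,Y_N)\leq s_N(x)\leq C\dist(x,Y_N)$, and $s_N(x)\to\|x\|$.
\item[(c)] $\limsup_n|f_n(x)|\leq s_0(x)/2$, and $\|x\|\leq C\max\{s_0(x),\sup_n|f_n(x)|\}$.
\item[(d)] Suppose that $\{x_j\}$ is bounded and that, for all large $N$,
\begin{equation}\label{conv}
\lim_js_N(x_j)=s_N(x),\qquad\lim_js_N(x+x_j)=2s_N(x).
\end{equation}
Then there is a weakly null sequence $\{u_j\}$ with $\|x_j+u_j\|\to\|x\|$ and $\|x+x_j+u_j\|\to2\|x\|$.
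\item[(e)] If $X$ is G\^ateaux smooth, then $\{f_n\}$ is weak-star null and
$$s_N(x)=\|Q_Nx\|,\quad\text{where}\quad Q_Nx:=x-\sum_{n>N}f_n(x)e_n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence $\{e_n\}$ equivalent to the basis of $c_0$, scaled so that its coordinate functionals have extensions $h_n\in\frac14B_{X^*}$. If $X$ is G\^ateaux smooth, pass by (F3) to a subsequence along which $\{h_n\}$ is weak-star convergent. Fix any non-principal $\mathcal U$ and let $h$ be the weak-star limit of $\{h_n\}$ along $\mathcal U$. Since $h$ vanishes on $Y_0$, the functionals $f_n:=h_n-h$ are biorthogonal to $\{e_n\}$, and they satisfy (a). Define $s_N$ as in (e) in the smooth case, and put $s_N(x):=\dist(x,Y_N)$ otherwise. As the basis of $c_0$ is shrinking,
\begin{equation}\label{shrink}
\lim_N\|f|_{Y_N}\|=0\qquad(f\in X^*).
\end{equation}

In the smooth case the operators $Q_N$ are uniformly bounded, $Q_N$ vanishes on $Y_N$, $x-Q_Nx\in Y_N$ and $Q_Nx\to x$. This gives (b). In the other case, choose $u_N\in Y_N$ with $\|x+u_N\|\leq s_N(x)+1/N$. This sequence is bounded, hence weakly null by \eqref{shrink}. Thus $\|x\|\leq\liminf_Ns_N(x)$, and (b) follows because $s_N(x)\leq\|x\|$.

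For $y\in Y_0$ we have $f_n(y)\to0$, so $\limsup_n|f_n(x)|\leq\|x-y\|/2$. Also, for a constant $M$ depending only on $\{e_n\}$,
$$\|y\|\leq M\sup_n|f_n(y)|\leq M\Big(\sup_n|f_n(x)|+\|x-y\|\Big).$$
Using $\|x\|\leq\|x-y\|+\|y\|$ and taking the infimum over $y$, we get (c) for $C$ large enough.

Finally, assume \eqref{conv}. By (b) and a diagonal argument, there are $N_j\to\infty$ with $s_{N_j}(x_j)\to\|x\|$ and $s_{N_j}(x+x_j)\to2\|x\|$. In the smooth case put $u_j:=Q_{N_j}x_j-x_j$, and observe that
$$x+x_j+u_j=Q_{N_j}(x+x_j)+(x-Q_{N_j}x).$$
In the other case take $u_j\in Y_{N_j}$ with $\|x_j+u_j\|\leq s_{N_j}(x_j)+1/j$, and observe that
$$s_{N_j}(x+x_j)\leq\|x+x_j+u_j\|\leq\|x\|+\|x_j+u_j\|.$$
Either way the two limits in (d) hold. The sequence $\{u_j\}$ is bounded and $u_j\in Y_{N_j}$, so it is weakly null by \eqref{shrink}.
\end{proof}

We can now prove our first renorming theorem. The series $\sum t_n^{2n}$ used in the proof defines a classical smooth norm on $c_0$, whose relevance to diameter two properties was noted in \cite{ahntt}.

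\begin{theorem}\label{geometry}
Let $(X,\|\cdot\|)$ be a Banach space containing $c_0$. Then $X$ admits an equivalent ASQ norm which has each of the following properties whenever $\|\cdot\|$ has it: strict convexity, WMLUR, WLUR, G\^ateaux smoothness, Fr\'echet smoothness, $C^k$ smoothness $(1\leq k\leq\infty)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{base} and put $a:=1/(4C)$. Fix a $C^\infty$ function $\varphi$ on $[0,\infty)$ with $\varphi=0$ on $[0,a]$, $\varphi''>0$ on $(a,\infty)$ and $\varphi(1)=1$. Define
$$\Phi(x):=\sum_{N=0}^\infty2^{-N}\varphi(s_N(x))+\sum_{n=1}^\infty f_n(x)^{2n}\in[0,\infty].$$
This function is even, convex and lower semicontinuous. The first series converges uniformly on bounded sets. If $x$ belongs to $\Omega:=\{s_0<2\}$, then (c) provides $\theta<1$ and a ball around $x$ on which $|f_n|\leq\theta$ for all large $n$. Hence the second series and all its termwise derivatives converge locally uniformly on $\Omega$. So the second series is $C^\infty$ on $\Omega$, and $\Phi$ is finite and continuous there.

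On $B:=\{\Phi\leq1\}$ we have $s_0\leq1$ and $|f_n|\leq1$ for all $n$. Thus $B\subseteq\Omega$, and $B$ is bounded by (c). If $\|x\|\leq a$, then $\Phi(x)\leq\frac12+\sum_n8^{-2n}<1$. Therefore $B$ is the unit ball of an equivalent norm $\nn{\cdot}$. Its unit sphere is $\{\Phi=1\}$, and every point $x$ of this sphere satisfies $\|x\|>a$.

\smallskip
\textit{Almost squareness.} Let $x\in B$ and $0<t<1$. Since $s_N(t(x\pm e_n))=s_N(tx)$ for $n>N$, the value of the first series at $t(x\pm e_n)$ tends to its value at $tx$. In the second series only the $n$-th term changes. The new term is at most $(t+|f_n(x)|)^{2n}$, which tends to $0$ along $\mathcal U$ by (a). Hence
$$\lim_{\mathcal U}\Phi(t(x\pm e_n))\leq\Phi(tx)\leq t<1.$$
Given $x_1,\ldots,x_m\in B$, we can therefore find one $n$ with $\nn{x_i\pm e_n}\leq1/t$ for all $i$. As $\nn{e_n}\geq f_n(e_n)=1$, the new norm is ASQ.

\smallskip
\textit{Rotundity.} We claim that \eqref{conv} holds for all large $N$ whenever $\nn{x}=\nn{x_j}=1$ and $\nn{x+x_j}\to2$.

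Put $y_j:=(x+x_j)/2$. By (c) there is $n_0$ with $|f_n(x)|\leq2/3$ for $n>n_0$. Then $|f_n(y_j)|\leq5/6$ for these $n$ and all $j$, so
$$L:=\sup_j\Phi\big(\tfrac{11}{10}y_j\big)<\infty.$$
Write $1/\nn{y_j}=(1-\lambda_j)+\frac{11}{10}\lambda_j$, where $0\leq\lambda_j\to0$. For large $j$, convexity gives $1=\Phi(y_j/\nn{y_j})\leq\Phi(y_j)+\lambda_jL$. Hence $\Phi(y_j)\to1$. Every summand of $\Phi$ is convex, so for each $N$
$$\tfrac12\varphi(s_N(x))+\tfrac12\varphi(s_N(x_j))-\varphi(s_N(y_j))\longrightarrow0.$$
For all large $N$ we have $\alpha:=s_N(x)>a$. Fix such an $N$, and let $(\beta,\gamma)$ be a cluster point of $(s_N(x_j),s_N(y_j))$. Then $\gamma\leq(\alpha+\beta)/2$, and
$$\varphi(\gamma)\leq\varphi\Big(\frac{\alpha+\beta}2\Big)\leq\frac{\varphi(\alpha)+\varphi(\beta)}2=\varphi(\gamma).$$
Since $\varphi$ is strictly convex and strictly increasing on $[a,\infty)$, this forces $\beta=\gamma=\alpha$. The claim is proved.

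Suppose that $\|\cdot\|$ is strictly convex and $\nn{x}=\nn{x'}=\nn{x+x'}/2=1$. Applying the claim with $x_j=x'$ and letting $N\to\infty$, we get $\|x\|=\|x'\|=\|x+x'\|/2$. So $x=x'$.

Suppose that $\|\cdot\|$ is WLUR, and let $x,x_j$ be as in the claim. For the weakly null sequence given by (d) we have $x_j+u_j\to x$ weakly. Thus $x_j\to x$ weakly.

Suppose that $\|\cdot\|$ is WMLUR, $\nn{x}=1$ and $\nn{x\pm h_j}\to1$. The triangle inequality gives $\nn{2x\pm h_j}\to2$. Apply the claim and (d) to the normalizations of $x\pm h_j$. We obtain weakly null sequences $\{u_j^\pm\}$ with $\|x\pm h_j+u_j^\pm\|\to\|x\|$. If $\{h_j\}$ is not weakly null, we may assume that $g(h_j)\geq1$ for some $g\in X^*$ and all $j$. By Mazur's theorem in $X\times X$, for each $i$ some convex combination of the pairs $(u_j^+,u_j^-)$, $j\geq i$, has norm less than $1/i$. Let $h_i'$ be the same combination of the $h_j$. Then $\limsup_i\|x\pm h_i'\|\leq\|x\|$ for both signs, so $\|x\pm h_i'\|\to\|x\|$. This contradicts $g(h_i')\geq1$.

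\smallskip
\textit{Smoothness.} If $\|\cdot\|$ has any of the listed smoothness properties, then (e) applies. The function $F:=\varphi(\|\cdot\|)$ vanishes near $0$, so it has the same smoothness on all of $X$. The first series in $\Phi$ is $\sum_N2^{-N}F\circ Q_N$, and $\|Q_N\|\leq C$.

The functions $F\circ Q_N$ have a common Lipschitz constant on each bounded set. By dominated convergence, $\Phi$ is G\^ateaux differentiable on $\Omega$. If $\Phi(x)=1$, then $\Phi'(x)(x)\geq\Phi(x)-\Phi(0)=1$, and every functional supporting $B$ at $x$ is a multiple of $\Phi'(x)$. So $\nn{\cdot}$ is G\^ateaux smooth.

Now let $\|\cdot\|$ be $C^k$ smooth. This includes the Fr\'echet case, as Fr\'echet smooth norms are $C^1$. Fix $x\in X$ and an integer $l\leq k$. The derivatives of $F$ up to order $l$ are bounded on some ball $x+rB_X$. Since $Q_Nx\to x$, the operator $Q_N$ maps $x+\frac r{2C}B_X$ into that ball for all large $N$. So the first series can be differentiated termwise $l$ times, with uniform convergence near $x$. Thus $\Phi$ is $C^k$ on $\Omega$. The implicit function theorem, applied to $\Phi(x/t)=1$, shows that $\nn{\cdot}$ is $C^k$ smooth.
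\end{proof}

Since ASQ spaces contain $c_0$, we obtain an isomorphic characterization.

\begin{corollary}\label{corgeometry}
Let $\mathcal P$ be any combination of the properties listed in Theorem \ref{geometry}. A Banach space has an equivalent ASQ norm with $\mathcal P$ if and only if it contains $c_0$ and has an equivalent norm with $\mathcal P$.
\end{corollary}

For instance, $\ell_\infty$ has a strictly convex ASQ norm, although it has no complemented copy of $c_0$.

\begin{remark}
The stronger classical properties cannot be added to the list, because no ASQ norm has them. Indeed, if $X$ is ASQ and $x\in S_X$, there is a weakly null sequence $\{y_n\}$ in $S_X$ with $\|sx+ty_n\|\to\max\{|s|,|t|\}$ for all $s,t$ \cite[Lemma 2.2 and Theorem 2.8]{all}. The segments $[x-y_n,x+y_n]$ exclude midpoint local uniform rotundity and the Kadec--Klee property. The segments $[y_n-x,y_n+x]$ exclude uniform rotundity in the direction $x$, and hence weak uniform rotundity. Uniform G\^ateaux smoothness fails because, for $0<t<1$,
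$$\|x+y_n+tx\|+\|x+y_n-tx\|-2\|x+y_n\|\longrightarrow t.$$
\end{remark}

\section{ASQ Banach spaces with ASQ duals}

If $X$ and $X^*$ are both ASQ, then $X$ must have directions which behave as in an $\ell_\infty$-sum with any given finite set, and others which behave as in an $\ell_1$-sum. We shall obtain this by interlacing the basis of $c_0$ with a finite-dimensional decomposition of $\ell_1$.

The pieces of the decomposition come from the next lemma, which is essentially due to Abrahamsen, H\'ajek and Troyanski \cite[Section 3]{aht}. We include a short variant of their construction.

\begin{lemma}\label{blocks}
For each $m\in\mathbb N$ there is a finite-dimensional, smooth and strictly convex space $F_m$, at Banach--Mazur distance at most $3$ from $\ell_\infty^{\dim F_m}$, with the following property: for all $v_1,\ldots,v_m\in B_{F_m}$ there is $g\in S_{F_m}$ such that $\|v_i\pm g\|\leq1+2/m$ for every $i$.
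\end{lemma}

\begin{proof}
Let $d\geq m^3$ be a power of $2$, and let $h_1,\ldots,h_d\in\{-1,1\}^d$ be pairwise orthogonal. For $v=(v^1,\ldots,v^{m^2})\in(\mathbb R^d)^{m^2}$ put
$$\|v\|:=\max\Big\{\frac12\max_b\|v^b\|_\infty,\ \max_{|I|=m}\frac1m\sum_{b\in I}\|v^b\|_\infty,\ \max_{b,j}\frac{|\langle h_j,v^b\rangle|}d\Big\}.$$
Then $\frac12\|v\|_\infty\leq\|v\|\leq\|v\|_\infty$. Let $v_1,\ldots,v_m$ have norm at most $1$. Each $v_i$ has fewer than $m$ blocks with $\|v_i^b\|_\infty>1$. So there is $b$ with $\|v_i^b\|_\infty\leq1$ for all $i$. By Parseval's identity,
$$\sum_{j=1}^d\sum_{i=1}^m\frac{\langle h_j,v_i^b\rangle^2}{d^2}=\sum_{i=1}^m\frac{\|v_i^b\|_2^2}d\leq m.$$
Hence some $j$ satisfies $|\langle h_j,v_i^b\rangle|/d\leq1/m$ for all $i$. Let $g$ equal $h_j$ in block $b$ and vanish elsewhere. Then $\|g\|=1$, and the three terms defining $\|v_i\pm g\|$ are at most $1$, $1+1/m$ and $1+1/m$. To finish, replace the norm by a sufficiently close larger norm which is smooth and strictly convex, and normalize $g$.
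\end{proof}

To reach the higher duals we use a condition which, unlike almost squareness, passes to the bidual.

\begin{lemma}\label{up}
Let $V$ be a Banach space. Suppose that for each $m\in\mathbb N$ there is an operator $T_m$ from $V$ to a finite-dimensional space, with $\|T_m\|\leq1$, such that for all $v_1,\ldots,v_m\in B_V$ some $g\in V$ satisfies
$$\|T_mg\|\geq1,\qquad\|v_i\pm g\|\leq1+3/m\quad(1\leq i\leq m).$$
Then $V^{(2n)}$ is ASQ for every $n\geq0$.
\end{lemma}

\begin{proof}
The hypothesis gives $\|g\|\geq1$, so $V$ is ASQ. It suffices to show that $V^{**}$ satisfies the hypothesis with the operators $T_m^{**}$. Let $v_1,\ldots,v_m\in B_{V^{**}}$. By Goldstine's theorem there are nets $\{v_{i,\alpha}\}$ in $B_V$, on a common directed set, with weak-star limits $v_i$. Choose $g_\alpha$ for $v_{1,\alpha},\ldots,v_{m,\alpha}$. This net is bounded, so we may assume that it has a weak-star limit $g\in V^{**}$. Then $\|v_i\pm g\|\leq1+3/m$ by lower semicontinuity. Since $T_m$ has finite rank, $T_mg_\alpha\to T_m^{**}g$ in norm, and so $\|T_m^{**}g\|\geq1$.
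\end{proof}

For the rest of the section we put
$$p_k:=2^k,\qquad q_k:=\frac{p_k}{p_k-1},\qquad c_K:=\prod_{k>K}2^{1/p_k}=2^{2^{-K}}\qquad(k\geq1,\ K\geq0).$$
The following is the main result of the section.

\begin{theorem}\label{duals}
Let $X$ be a Banach space such that $X$ and $X^*$ contain $c_0$. Then there is an equivalent norm on $X$ for which $X$ and all the duals $X^{(2n+1)}$, $n\geq0$, are ASQ. This norm is strictly convex if the original norm is, and it is G\^ateaux smooth if the original norm is.
\end{theorem}

\begin{proof}
By (F2), $X=Z\oplus W$ with $W$ isomorphic to $\ell_1$. Take a sequence in $X$ equivalent to the basis of $c_0$. Its components in $W$ tend to zero by the Schur property, so a subsequence of its components in $Z$ spans a copy of $c_0$. Apply Lemma \ref{base} to $Z$, with the norm inherited from $X$. Define
$$\rho:=s_0\ \text{ if $Z$ is G\^ateaux smooth},\qquad\rho:=\Big(\sum_{N\geq0}2^{-N}s_N^2\Big)^{1/2}\ \text{ otherwise}.$$
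This is a continuous seminorm on $Z$, and $\rho\geq s_0$. As $s_N$ vanishes on $Y_K$ for $N\leq K$,
\begin{equation}\label{rhotail}
\lim_K\ \sup\{\rho(u):u\in Y_K,\ \|u\|\leq1\}=0.
\end{equation}

Split $\mathbb N$ into infinite sets $A_1,A_2,\ldots$, and let $G_k:=F_m^*$ for $k\in A_m$. By Lemma \ref{blocks} we can identify $W$, up to isomorphism, with $(\bigoplus_kG_k)_{\ell_1}$. For $x=(z,w)\in X$ put $\tau_K(x):=\sum_{k>K}\|w_k\|$, and define an increasing sequence of seminorms by
\begin{equation}\label{rec}
r_0(x):=\rho(z),\qquad r_k(x):=\big(r_{k-1}(x)\oplus_{p_k}|f_k(z)|\big)\oplus_{q_k}\|w_k\|.
\end{equation}
Let $\nn{x}:=\lim_kr_k(x)$. Iterating the inequalities
$$2^{-1/p_k}\big(r_{k-1}(x)+\|w_k\|\big)\leq r_k(x)\leq2^{1/p_k}\max\{r_{k-1}(x),|f_k(z)|\}+\|w_k\|,$$
we obtain, for every $K\geq0$,
\begin{align}
r_K(x)+\tau_K(x)&\leq c_K\nn{x},\label{lower}\\
\nn{x}&\leq c_K\Big(\max\Big\{r_K(x),\sup_{k>K}|f_k(z)|\Big\}+\tau_K(x)\Big).\label{upper}
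\end{align}
Moreover, $\nn{x}\geq\rho(z)$ and $\nn{x}\geq|f_k(z)|$ for all $k$. Together with Lemma \ref{base}(c), these estimates show that $\nn{\cdot}$ is an equivalent norm. On each $G_k$ it coincides with the given norm of $G_k$. From now on $X$ and its duals carry the new norm.

\smallskip
\textit{The space $X$ is ASQ.} If $\nn{x}\leq1$ and $n>K$, then $r_K(e_n)=\rho(e_n)$, and \eqref{upper} gives
$$\nn{x\pm e_n}\leq c_K\big(1+\rho(e_n)+|f_n(z)|+\tau_K(x)\big).$$
Given finitely many $x$, first choose $K$ so that $c_K-1$ and all the $\tau_K(x)$ are small. Then use \eqref{rhotail} and Lemma \ref{base}(a) to choose $n>K$ so that $\rho(e_n)$ and all the $|f_n(z)|$ are small. Since $\nn{e_n}\geq1$, the space $X$ is ASQ.

\smallskip
\textit{The odd duals are ASQ.} Let $P_Kx:=(z,(w_1,\ldots,w_K,0,\ldots))$. We claim that for each $\phi\in B_{X^*}$ there are numbers $\delta_K(\phi)\to0$ such that
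\begin{equation}\label{head}
|\phi(P_Kx)|\leq c_Kr_K(x)+\delta_K(\phi)\nn{x}\qquad(x\in X).
\end{equation}
Fix $x$, $K$ and $\eta>0$. By Lemma \ref{base}(c) there is $L>K$ with $|f_n(z)|\leq r_K(x)+\eta$ for all $n>L$. Put
$$u:=\sum_{K<n\leq L}f_n(z)e_n\in Y_K.$$
Then $\|u\|\leq C\nn{x}$, again by Lemma \ref{base}(c). Furthermore,
$$r_K(P_Kx-u)\leq r_K(x)+\rho(u),\qquad\sup_{n>K}|f_n(z-u)|\leq r_K(x)+\eta.$$
Applying \eqref{upper} to $P_Kx-u$, we get
$$|\phi(P_Kx)|\leq c_K\big(r_K(x)+\rho(u)+\eta\big)+|\phi(u)|.$$
As $\eta$ is arbitrary, \eqref{head} holds with
$$\delta_K(\phi):=C\sup\{2\rho(u)+|\phi(u)|:u\in Y_K,\ \|u\|\leq1\}.$$
These numbers tend to $0$ by \eqref{shrink} and \eqref{rhotail}, which proves the claim.

Fix $m$ and a non-principal ultrafilter $\mathcal V_m$ on $A_m$. For $k\in A_m$ we have $G_k^*=F_m$, so
$$T_m\phi:=\lim_{k,\mathcal V_m}\phi|_{G_k}$$
defines an operator $T_m:X^*\to F_m$ with $\|T_m\|\leq1$. Let $\phi_1,\ldots,\phi_m\in B_{X^*}$, and choose $K$ with
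$$(1+2/m)c_K^2+\delta_K(\phi_i)\leq1+3/m\qquad(1\leq i\leq m).$$
For each $k\in A_m$ with $k>K$, Lemma \ref{blocks} gives $g_k\in S_{F_m}$ with $\|\phi_i|_{G_k}\pm g_k\|\leq1+2/m$ for all $i$. Put $g_k:=0$ for the remaining $k$, and define $g\in X^*$ by $g(z,w):=\sum_kg_k(w_k)$. Then $\|T_mg\|=1$. By \eqref{head} and \eqref{lower},
\begin{align*}
|(\phi_i\pm g)(x)|&\leq c_Kr_K(x)+\delta_K(\phi_i)\nn{x}+(1+2/m)\tau_K(x)\\
&\leq\big((1+2/m)c_K^2+\delta_K(\phi_i)\big)\nn{x}\leq(1+3/m)\nn{x}.
\end{align*}
So Lemma \ref{up} applies to $V=X^*$.

\smallskip
\textit{The tail of the recursion.} The last two assertions need some preparation. For $t\geq0$, let $H_K(t,x)$ be the limit obtained by running \eqref{rec} for $k>K$ with $t$ in place of $r_K(x)$. The function $H_K$ is convex on $[0,\infty)\times X$. It depends on $x$ only through the $f_k(z)$ and $w_k$ with $k>K$, and
$$\nn{x}=H_K(r_K(x),x).$$
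We claim that, if $\nn{x}=1$ and $K$ is large enough, then $r_K(x)>3/4$ and $H_K(\cdot,x)$ has a positive derivative on $(3/4,\infty)$.

Indeed, $\limsup_k|f_k(z)|\leq1/2$. So for large $K$ we have $r_K(x)>3/4$, and $|f_k(z)|\leq2/3$ and $\|w_k\|\leq3/4$ for all $k>K$. The map $t\mapsto t\oplus_pb$ sends $(3/4,\infty)$ into itself, and its derivative is
$$\big(1+(b/t)^p\big)^{1/p-1}\in\big[e^{-(b/t)^p},1\big].$$
By the chain rule, the derivative of each finite stage of the recursion is a product with two factors for each $k$. On $(3/4,\infty)$ the logarithms of these factors are bounded in modulus by $(8/9)^{p_k}$ and $\frac43\|w_k\|$. Both bounds are summable. Thus the derivatives converge uniformly to a positive function, which proves the claim.

Note also that $r_K(x)$ is the norm of the natural linear image of $x$ in $E_K$, where
$$E_0:=(Z/\ker\rho,\rho),\qquad E_k:=(E_{k-1}\oplus_{p_k}\mathbb R)\oplus_{q_k}G_k.$$
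If $E_0$ is strictly convex or G\^ateaux smooth, then so is every $E_K$.

\smallskip
\textit{Strict convexity.} Let the original norm be strictly convex. We first check that $E_0$ is strictly convex. If $Z$ is G\^ateaux smooth, $E_0$ is isometric to the subspace $Q_0Z$ of $Z$. Otherwise, the equalities $\rho(z)=\rho(z')=\rho(z+z')/2$ imply the same equalities for each $s_N$, by the strict convexity of $\ell_2$. Lemma \ref{base}(b) gives them for the original norm, so $z=z'$.

Suppose now that $x$, $x'$ and $y=(x+x')/2$ have new norm $1$. By convexity,
$$H_K\Big(\frac{r_K(x)+r_K(x')}2,y\Big)\leq1=H_K(r_K(y),y).$$
For large $K$, the claim applied to $y$ forces $r_K(x+x')=r_K(x)+r_K(x')$. Since $E_K$ is strictly convex, $r_K$ vanishes at $x/r_K(x)-x'/r_K(x')$, and so does $r_L$ for $L\leq K$. Letting $K\to\infty$, we get $r_L(x-x')=0$ for every $L$. Hence $x=x'$.

\smallskip
\textit{G\^ateaux smoothness.} Let the original norm be G\^ateaux smooth. Then $E_0$ is isometric to $Q_0Z$, so every $E_K$ is G\^ateaux smooth. The subspaces
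$$D_K:=\{(z,w):f_k(z)=0\text{ and }w_k=0\text{ for all }k>K\}$$
increase, and their union is dense because $Q_Kz\to z$. Let $\nn{x}=1$ and $h\in D_K$, where $K$ is large enough for the claim to apply. Then
$$\nn{x+th}=H_K(r_K(x+th),x)$$
is differentiable at $t=0$. So any two norm-one functionals which attain their norm at $x$, with value $1$, agree on a dense subspace and are equal.
\end{proof}

The norm just constructed is also octahedral, because its dual is ASQ. G\^ateaux smooth octahedral norms on smooth spaces with a complemented copy of $\ell_1$ were obtained earlier by Cobollo and H\'ajek \cite{ch}.

Theorem \ref{duals} yields a second isomorphic characterization.

\begin{corollary}\label{corduals}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item Both $X$ and $X^*$ contain $c_0$.
\item For some equivalent norm, $X$ and $X^*$ are ASQ.
\item For some equivalent norm, $X$ and all its odd duals are ASQ.
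\end{enumerate}
\end{corollary}

It remains to decide whether the even duals can be included. The next result shows that this requires more than copies of $c_0$. The element $\xi$ in its proof is a relative of the $L$-orthogonal elements of Godefroy \cite{god}.

\begin{theorem}\label{obstruction}
Let $X$ be a Banach space such that $X^*$ and $X^{**}$ are ASQ. Then, for every separable subspace $D$ of $X^*$, the annihilator $D^\perp\subseteq X^{**}$ contains $c_0$.
\end{theorem}

\begin{proof}
Let $\{\phi_i\}$ be dense in $B_D$. By (F1), choose inductively $g_k\in S_{X^*}$ such that
$$\|\psi+tg_k\|\leq2^{1/p_k}\max\{\|\psi\|,|t|\}$$
for all $t\in\mathbb R$ and $\psi\in\spn\{\phi_1,\ldots,\phi_k,g_1,\ldots,g_{k-1}\}$. Iterating this inequality with arbitrary signs, we get
$$|\phi_i(x)|+\sum_{k>K}|g_k(x)|\leq c_K\qquad(x\in B_X,\ i\leq K).$$
So $\gamma_K:=\sum_{k>K}g_k$ converges in the weak-star topology, and $\|\gamma_K\pm\phi_i\|\leq c_K$ for $i\leq K$. Take $x_k\in B_X$ with $g_k(x_k)\to1$, and let $\xi\in B_{X^{**}}$ be a weak-star cluster point of $\{x_k\}$. For $k>K$ we have $\gamma_K(x_k)\geq2g_k(x_k)-c_K$. Therefore $\xi(\gamma_K)\geq2-c_K$.

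Let $\zeta\in X^{**}$ satisfy $\|\xi\pm\zeta\|\leq1+\eps$. For $i\leq K$,
$$\xi(\gamma_K)+\zeta(\phi_i)=\frac{(\xi+\zeta)(\gamma_K+\phi_i)+(\xi-\zeta)(\gamma_K-\phi_i)}2\leq(1+\eps)c_K.$$
Letting $K\to\infty$ gives $\zeta(\phi_i)\leq\eps$ for all $i$. Thus
\begin{equation}\label{near}
\|\xi\pm\zeta\|\leq1+\eps\quad\Longrightarrow\quad\dist(\zeta,D^\perp)=\|\zeta|_D\|\leq\eps.
\end{equation}

Now apply (F1) in $X^{**}$. Choose inductively $\zeta_k\in S_{X^{**}}$ for the subspace $\spn\{\xi,\zeta_1,\ldots,\zeta_{k-1}\}$, with constant $2^{1/p_k}$. All finite sums $\sum\pm\zeta_k$ have norm at most $2$. By \eqref{near}, $\dist(\zeta_k,D^\perp)\leq2^{1/p_k}-1\leq2^{-k}$. A summable perturbation of $\sum\zeta_k$ is therefore a weakly unconditionally Cauchy series in $D^\perp$ whose terms do not tend to zero. We conclude by (F2).
\end{proof}

Consequently, the set of duals in Theorem \ref{duals} cannot be enlarged.

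\begin{corollary}\label{range}
Let $S\subseteq\mathbb N\cup\{0\}$ contain an odd number. The following are equivalent.
\begin{enumerate}
\item Every Banach space $X$ such that $X$ and $X^*$ contain $c_0$ has an equivalent norm for which $X^{(n)}$ is ASQ for all $n\in S$.
\item The space $c_0\oplus\ell_1$ has such a norm.
\item $S$ contains no positive even number.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{duals} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Suppose that (2) holds and (3) fails. By the second part of (F1), $X=c_0\oplus\ell_1$ has an equivalent norm for which $X^*$ and $X^{**}$ are ASQ. Take $D:=c_0^*\oplus\{0\}$. Then $D^\perp$ is isomorphic to $\ell_1^{**}$, which is an $L_1$-space and so does not contain $c_0$. This contradicts Theorem \ref{obstruction}.
\end{proof}

\section{Some remarks and open questions}

By \cite{aht}, the dual and the bidual of $c_0\oplus\ell_1$ can each be made ASQ. Corollary \ref{range} says that this cannot be done with one norm. The obstruction depends on the space, as the following example shows. Like \eqref{rec}, it is built from iterated sums with varying exponents, a type of construction studied by Talponen \cite{tal}.

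\begin{proposition}
There is a Banach space $V$ such that $V$, $V^*$ and $V^{**}$ are ASQ.
\end{proposition}

\begin{proof}
Let $r:\omega_1\to\mathbb Q\cap(1,\infty)$ take each value uncountably often. Define a norm on the finitely supported functions on $\omega_1$ by $\|0\|:=0$ and
$$\|x+te_\alpha\|:=\|x\|\oplus_{r(\alpha)}|t|\qquad\text{if $x$ is supported in }[0,\alpha).$$
Let $V$ be the completion. The basis $\{e_\alpha\}$ is $1$-unconditional, and for each rational $p>1$ the vectors with $r(\alpha)=p$ form the usual basis of a complemented copy of $\ell_p(\omega_1)$. Hence each $\phi\in V^*$ vanishes at all but countably many $e_\alpha$, and each $\xi\in V^{**}$ vanishes at all but countably many $e_\alpha^*$.

Let $\phi_1,\ldots,\phi_m\in B_{V^*}$, fix $p$, and choose $\alpha$ beyond their supports with $r(\alpha)=p$. Then
$$|\phi_i(x)|+|x(\alpha)|\leq\|x|_{[0,\alpha)}\|+|x(\alpha)|\leq2^{1-1/p}\|x\|,$$
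so $\|\phi_i\pm e_\alpha^*\|\leq2^{1-1/p}$. Taking $p$ close to $1$ shows that $V^*$ is ASQ.

Next let $\xi_1,\ldots,\xi_m\in S_{V^{**}}$ and $\eps>0$, and take $\phi_i\in B_{V^*}$ with $\xi_i(\phi_i)>1-\eps$. Choose $\alpha$ as before, requiring also that $\xi_i(e_\alpha^*)=0$ for all $i$. Let $S_i^\pm$ be the operator which replaces the coordinate $x(\alpha)$ by $\pm\phi_i(x)$. The restriction of $S_i^\pm x$ to $[0,\alpha]$ has norm at most $2^{1/p}\|x|_{[0,\alpha]}\|$. The later steps of the recursion preserve this inequality, so $\|S_i^\pm\|\leq2^{1/p}$. Since $(S_i^\pm)^{**}\xi_i=\xi_i\pm\xi_i(\phi_i)e_\alpha$, we get $\|\xi_i\pm e_\alpha\|\leq2^{1/p}+\eps$. Taking $p$ large shows that $V^{**}$ is ASQ. By (F1), so is $V$.
\end{proof}

Corollary \ref{range} determines what can be deduced from the presence of $c_0$ in $X$ and $X^*$ when an odd dual is required. It does not describe the individual spaces for which more is possible.

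\begin{pro}
Which Banach spaces $X$ can be renormed so that $X^*$ and $X^{**}$ are both ASQ? Is there a Banach space all of whose duals are ASQ?
\end{pro}

Finally, a Banach space has an equivalent octahedral norm exactly when it contains $\ell_1$ \cite{god}. Theorem \ref{duals} answers the next question when the copy of $\ell_1$ is complemented.

\begin{pro}
Does every Banach space containing $c_0$ and $\ell_1$ have an equivalent norm which is both ASQ and octahedral?
\end{pro}

\end{document}
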